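\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Es}{\mathscr{E}}
\newcommand{\Ms}{\mathscr{M}}
\newcommand{\Nn}{\mathsf{N}}
\newcommand{\Hk}{\mathsf{H}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eu}{\mathrm{e}}

\begin{document}
\title[Finite-entanglement scaling for Fermi seas]{Fermi seas on $\Z^2$: \\ The sharp finite-entanglement exponent \\ for projected entangled-pair states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider free fermions on the square lattice,
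\[
H=\sum_{z,z'\in\Z^2} t(z-z')\,a_z^*a_{z'},
\]
with real hopping of finite range and a regular Fermi curve $\Gamma$. Let $\Delta(D)$ be the least excess energy per site of a projected entangled-pair state (PEPS) of bond dimension $D$, whose tensors may depend on the site. We prove that
\[
\Delta(D)=D^{-2/w+o(1)},\qquad w=\frac{1}{24\pi}\max\Big\{\int_\Gamma|dk_1|,\int_\Gamma|dk_2|\Big\}.
\]
The number $w$ is the coefficient in Widom's formula for the entanglement entropy. Thus the elementary entropy bound on $\log D$ is attained to leading order.

The construction rests on an \emph{overwriting principle}, which assembles the Fermi sea from independent one-dimensional chains with no error at the seams between patches. Neighboring chains then share their bond space, so that each of them costs only its von Neumann entropy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

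\subsection{Formulation of the problem}
We consider spinless fermions on $\Z^2$ with the Hamiltonian
\begin{equation}\tag{H}\label{eq:H}
\boxed{H=\sum_{z,z'} t(z-z')\,a_z^*a_{z'}}
\end{equation}
where $t$ is real, even and finitely supported. The dispersion relation, the Fermi sea and the Fermi curve are
\[
\Es(k)=\sum_z t(z)\eu^{-ik\cdot z},\qquad \Omega=\{k\in\T^2:\Es(k)<0\},\qquad \Gamma=\{k\in\T^2:\Es(k)=0\},
\]
with $\T=\R/2\pi\Z$. We assume throughout that
\begin{equation}\label{eq:reg}
\Gamma\neq\emptyset\quad\text{and}\quad \nabla\Es\neq0\ \text{ on }\Gamma .
\end{equation}
The ground state energy per site is $e_0=(2\pi)^{-2}\int_\Omega\Es\,dk$.

A fermionic \emph{projected entangled-pair state} \cite{VC04,KSVC,BWHV} on an $L\times L$ box is obtained as follows. Each link carries a $\Z_2$-graded vector space. Each site carries a tensor of definite parity, with one physical leg and one leg for each adjacent link. The tensors are contracted along the links. Let $\mathcal P_L(D_1,D_2)$ be the set of unit vectors of this form with link dimensions at most $D_1$ horizontally and at most $D_2$ vertically. With $H_L$ denoting the restriction of \eqref{eq:H} to the box, we put
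\begin{equation}\label{eq:Delta}
\Delta(D_1,D_2)=\lim_{L\to\infty}\ \inf_{\psi\in\mathcal P_L(D_1,D_2)}\frac{\langle\psi,H_L\psi\rangle}{L^2}-e_0,
\qquad \Delta(D)=\Delta(D,D).
\end{equation}
The limit exists and equals the infimum over $L$. Indeed, a large box can be tiled by copies of a smaller PEPS, and hopping between different tiles has expectation zero by parity.

The problem of \emph{finite-entanglement scaling} is to find the rate at which $\Delta(D)$ tends to zero. For critical chains, a power law was observed by Tagliacozzo et al.\ \cite{TOIL}, and Pollmann et al.\ \cite{PMTM} argued heuristically that its exponent depends only on the central charge. For two-dimensional metals, Mortier et al.\ \cite{MSVH} found a power law numerically with Gaussian PEPS, and the scaling of the entropy of such approximants was studied in \cite{MLHB}.

On the constructive side, multiscale circuits for Fermi seas appear in \cite{EV,HSW}, general bounds on local approximation in \cite{Hu}, and efficient PEPS representations of critical free-fermion states in the recent work of Cirac--Trivedi \cite{CT}. See also \cite{FC} for the limitations of Gaussian tensors in one dimension. To our knowledge, the exponent of $\Delta(D)$ has not been determined for any Fermi surface. The purpose of this paper is to determine it for all models satisfying \eqref{eq:reg}.

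\subsection{Widom's coefficient}
A Fermi sea violates the area law by a logarithmic factor, whose coefficient is given by Widom's formula; see \cite{Wo,GK,LSS}. If correlations are cut off at a length $\xi$, this formula predicts an entropy $w_1\log\xi$ per unit length of a vertical cut, and $w_2\log\xi$ for a horizontal cut, where
\begin{equation}\label{eq:w}
\boxed{w_1=\frac1{24\pi}\int_\Gamma|dk_2|,\qquad w_2=\frac1{24\pi}\int_\Gamma|dk_1|}
\end{equation}
The cutoff costs an energy of order $\xi^{-2}$ per site, and a link of dimension $D$ carries an entropy of at most $\log D$. This suggests that the accuracy $\xi^{-2}$ requires $D_i\geq\xi^{w_i-o(1)}$. There are three obstacles to attaining this bound.
\begin{itemize}
\item The entropy describes the typical load of a link, whereas $D$ must also accommodate events whose probability is a negative power of $\xi$. The usual truncation estimates \cite{VC06} therefore involve R\'enyi entropies, which have larger coefficients.
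\item There are about $\log\xi$ length scales. Wasting one bit per link and per scale already changes the exponent.
\item Entanglement flows in the direction of the Fermi velocity, which varies along $\Gamma$. All directions must share the horizontal and vertical links without congestion.
\end{itemize}

\section{Main results}

\subsection{The scaling law}
Let $w=\max\{w_1,w_2\}$, which is positive by \eqref{eq:reg}.

\begin{thm}[Sharp exponent]\label{thm:main}
Under assumption \eqref{eq:reg}, we have
\[
\lim_{D\to\infty}\frac{\log\Delta(D)}{\log D}=-\frac2w .
\]
\end{thm}

\begin{remarks*}
1) For $\Es(k)=-2\cos k_1-2\cos k_2-\mu_0$ with $0<|\mu_0|<4$, we obtain
\[
\Delta(D)=D^{-12\pi/k_*+o(1)},\qquad k_*=\arccos\big(\tfrac12|\mu_0|-1\big).
\]
The van Hove case $\mu_0=0$ is excluded by \eqref{eq:reg}.

2) For a stack of uncoupled critical chains, $\Es(k)=-2\cos k_1$, the exponent $2/w$ equals $12$. The value predicted in \cite{PMTM} for a single such chain is about $2.69$. Our construction uses the vertical links even though the ground state has no vertical entanglement.

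3) The theorem is asymptotic. It makes no claim about the small values of $D$ used in computations.
\end{remarks*}

\subsection{Anisotropic bond dimensions}
Theorem \ref{thm:main} follows from two statements, which show that both entropy bounds are attained at the same time.

\begin{thm}[Construction]\label{thm:upper}
For every $\eps>0$ and all sufficiently large $\xi$,
\[
\Delta\big(\xi^{w_1+\eps},\xi^{w_2+\eps}\big)\leq\xi^{-2}.
\]
\end{thm}

\begin{thm}[Entropy bound]\label{thm:lower}
For every $\eps>0$ and all sufficiently large $\xi$, the inequality $\Delta(D_1,D_2)\leq\xi^{-2}$ implies that $D_1\geq\xi^{w_1-\eps}$ and $D_2\geq\xi^{w_2-\eps}$.
\end{thm}

\begin{remarks*}
1) The main contribution is Theorem \ref{thm:upper} with its exact exponents. Theorem \ref{thm:lower} is a robust form of the familiar entropy argument.

2) The states in Theorem \ref{thm:upper} have a unit cell whose size is polynomial in $\xi$. We do not know whether the same exponent can be reached with one repeated tensor.

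3) The symmetry $\Gamma=-\Gamma$ is used in the construction to pair modes that move in opposite directions. The lower bound does not need it.
\end{remarks*}

\section{Road map and remarks}

\subsection{Overwriting}
We cover a shell around $\Gamma$ by thin parallelograms, called sectors, in which $\Gamma$ is nearly straight. For each pair of opposite sectors, we prepare an auxiliary family of parallel chains, called a \emph{source}. The occupation number of the source jumps across the tangent line of $\Gamma$. We then exchange the physical modes of the sector with those of the source.

The exchange has to be smooth in momentum. Near the edge of a sector, it therefore produces a superposition of a physical mode and a source mode. This does no harm, because a superposition of filled modes is filled, and a superposition of empty modes is empty. So sectors may overlap, and no matching condition arises. After one round, the state is exact outside a much thinner shell, and we iterate. Apart from the preparation of the sources, all operations together cost only $o(\log\xi)$ bits per link.

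\subsection{Sharing of bond space}
A source chain that improves the resolution by a factor $\rho$ has entropy about $\frac16\log\rho$ per bond. We group a large but fixed number of neighboring chains, and we write their Schmidt labels on a common tape. With overwhelming probability, the length of the tape per chain is close to the entropy. The tape can be updated one chain at a time, with little traffic in the transverse direction. Finally, we distribute the chains evenly over the rows and columns of $\Z^2$. Their densities add up to the integrals in \eqref{eq:w}.

\subsection{On the ingredients}
The picture of a Fermi surface as a collection of chiral chains was used by Swingle \cite{Sw} to explain Widom's formula, and anisotropic sectors go back to \cite{FMRT}. Our resampling filters are Meyer's scaling functions \cite{Me}. The doubling trick in Lemma \ref{lem:sweeps} is that of \cite{ANW}, and the tape is a form of Schumacher compression \cite{Sc}. Placing the wires of different scales on different lattice lines is an idea of Barthel--Kliesch--Eisert \cite{BKE}.

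\section{Notation and preliminaries}

We write $n=\log\xi$, and $o(1)$ refers to $\xi\to\infty$. The construction involves two small parameters, first $\eps\in(0,\frac1{10})$ and then $\eta>0$. The constants $C,c>0$ may depend on $\Es$ and $\eps$, but never on $\eta$ or $\xi$.

\subsection{Graded tensor networks}
A wire \emph{carries $b$ bits} if its dimension is at most $2^b$. We use the following standard facts; see \cite{KSVC,BWHV} for the graded formalism.
\begin{enumerate}
\item[(N1)] A network whose tensors sit on lattice sites and whose wires follow lattice paths is a PEPS. The bits of all wires through a link add up. Signs from crossings are absorbed into the site tensors.
\item[(N2)] Suppose that a PEPS has additional open legs, which we call ancillas. Expanding them in homogeneous orthonormal bases writes the physical state as a mixture of PEPS with the same links. One of these has at most the average energy.
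\item[(N3)] Suppose that an even operator on a line of sites is a sum of at most $R$ products across every cut. Then it is a matrix product operator with wires of dimension at most $R$.
\item[(N4)] A unit vector on a line of sites is a matrix product state whose wires carry the Schmidt labels. Forbidding labels of total weight $\delta_l$ at the $l$-th cut changes the vector by at most $\sum_l\sqrt{\delta_l}$ in norm; cf.\ \cite{VC06}.
\end{enumerate}

\subsection{Filled and empty modes}
A \emph{mode} is a vector $f$ in the one-particle space, which consists of the physical space $\ell^2(\Z^2)$ and of ancillas. The \emph{spectrum} of a physical mode is the support of its Fourier transform. The covariance $0\leq\Nn\leq1$ of a state is given by $\langle f,\Nn f\rangle=\langle a^*(f)a(f)\rangle$. The second quantization of a one-particle unitary $W$ changes $\Nn$ into $W\Nn W^*$.

We call $f$ \emph{filled} if $\Nn f=f$, and \emph{empty} if $\Nn f=0$. Both conditions are linear in $f$. A state is \emph{exact on} $X\subset\T^2$ if all physical modes with spectrum in $X\cap\Omega$ are filled, and all those with spectrum in $X\setminus\Omega$ are empty.

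\subsection{Cutoff functions}
All cutoffs belong to the Gevrey class $|\partial^l\chi|\leq C^{l+1}(l!)^2$. Hence their Fourier transforms decay like $\eu^{-c\sqrt{|x|}}$. We fix a function $\sigma:\R\to[0,\frac\pi2]$ in this class with $\sigma=0$ on $(-\infty,-1]$ and $\sigma(x)+\sigma(-x)=\frac\pi2$.

\section{Spectral analysis of the source chain}

For $\rho\geq1$, define a smooth function on $\T$ by
\[
\vartheta(p)=\sigma(\rho p)\quad\text{for }|p|\leq2,\qquad
\vartheta(p)=\sigma(\pi-p)\quad\text{for }2\leq p\leq2\pi-2.
\]
Let $P_\rho(p)$ be the orthogonal projection onto $(\cos\vartheta(p),\sin\vartheta(p))\in\C^2$. The \emph{source chain} is the pure quasi-free state over $\ell^2(\Z;\C^2)$ whose covariance is the Fourier multiplier $P_\rho$. We note that
\begin{equation}\label{eq:source}
P_\rho=\mathrm{diag}(1,0)\ \text{ on }[-2,-1/\rho],\qquad P_\rho=\mathrm{diag}(0,1)\ \text{ on }[1/\rho,2].
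\end{equation}

Let $s_l\leq\frac12$ be the singular values of the block Hankel matrix
\[
\Hk_\rho=\big(\widehat P_\rho(x+y+1)\big)_{x,y\geq0},
\]
which is Hilbert--Schmidt. Across any bond, the state is a product of entangled pairs with Schmidt weights $\pi_l$ and $1-\pi_l$, where $\pi_l(1-\pi_l)=s_l^2$ and $\pi_l\leq\frac12$; see \cite{Pe,BR}. So its Schmidt weights $\lambda_1\geq\lambda_2\geq\dots$ satisfy
\[
Z_\alpha:=\sum_\mu\lambda_\mu^\alpha=\exp\sum_lF_\alpha(s_l),\qquad F_\alpha(s_l):=\log\big(\pi_l^\alpha+(1-\pi_l)^\alpha\big).
\]
For $0<\alpha<1$, we have $0\leq F_\alpha(s)\leq(2s^2)^\alpha\leq s^\alpha$.

\begin{lem}[R\'enyi entropies]\label{lem:renyi}
Let $0<\alpha<1$.
\begin{enumerate}
\item[(i)] We have $\log Z_\alpha\leq\sum_ls_l^\alpha\leq C\alpha^{-2}\log(2\rho)$, with $C$ independent of $\alpha$ and $\rho$.
\item[(ii)] For fixed $\alpha$, we have $\log Z_\alpha\sim\frac1{12}(\alpha^{-1}-\alpha)\log\rho$ as $\rho\to\infty$.
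\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1.} Write $P_\rho$ as $P_1$ plus $O(\log 2\rho)$ differences $P_{r'}-P_r$ with $1\leq r\leq r'\leq2r$. Each difference has the form $G(rp)$, where $G$ is supported in $[-1,1]$ and obeys uniform Gevrey bounds. Its Hankel matrix has the entries $r^{-1}g((x+y+1)/r)$. Here $|g(x)|\leq C\eu^{-c\sqrt{|x|}}$, and all derivatives of $g$ are bounded by a single constant.

Given an integer $T\geq1$, discard the entries with $\max\{x,y\}\geq Tr$. Then replace $g$ by its Taylor polynomial of degree $10T$. The resulting matrix has rank $O(T)$, and the error in Hilbert--Schmidt norm is at most $C\eu^{-c\sqrt T}$. Hence the $l$-th singular value of each piece is at most $C\eu^{-c\sqrt l}$. The same bound holds for $\Hk_1$ by the decay of its entries. Since $\Tr|A+B|^\alpha\leq\Tr|A|^\alpha+\Tr|B|^\alpha$, we obtain (i).

\medskip
\textbf{Step 2.} Integration by parts gives
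\[
\widehat P_\rho(x)=\frac{G_0(x/\rho)+O(\eu^{-c\sqrt x})}{2\pi ix}\qquad\text{for }x\geq1,
\]
where $G_0$ is a fixed Schwartz function with $G_0(0)=\mathrm{diag}(-1,1)$. Let us identify sequences with step functions. Up to an error of bounded Hilbert--Schmidt norm, $\Hk_\rho$ is then the tensor product of $\frac1{2i}\mathrm{diag}(-1,1)$ with the operator on $L^2(1,\rho)$ whose kernel is $1/(\pi(x+y))$.

In logarithmic variables, the latter operator is convolution with $1/(2\pi\cosh(x/2))$ on an interval of length $\log\rho$. Its symbol is $1/\cosh\pi\omega$. Szeg\H{o}'s limit theorem yields
\begin{equation}\label{eq:szego}
\lim_{\rho\to\infty}\frac1{\log\rho}\sum_lF(s_l)=\frac1\pi\int_\R F\Big(\frac1{2\cosh\pi\omega}\Big)\,d\omega
\end{equation}
for even polynomials $F$ with $F(0)=0$, since the Hilbert--Schmidt error changes the sum by $O(\sqrt{\log\rho})$ only.

Because $F_\alpha(s)=o(s^\alpha)$ at zero, $F_\alpha$ can be approximated by such polynomials up to an arbitrarily small multiple of $s^\alpha$. By (i), formula \eqref{eq:szego} extends to $F_\alpha$. Its right side then equals
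\[
\frac2\pi\int_0^\infty\Big(\log(1+\eu^{-2\pi\alpha\omega})-\alpha\log(1+\eu^{-2\pi\omega})\Big)\,d\omega=\frac1{12}\Big(\frac1\alpha-\alpha\Big).\qedhere
\]
\end{proof}

\begin{cor}[Size of the labels]\label{cor:labels}
Let $2\rho\leq\xi$.
\begin{enumerate}
\item[(i)] There is an integer $b\leq C(\log2\rho)^{1/3}n^{2/3}$ such that $\sum_{\mu\geq2^b}\lambda_\mu\leq\xi^{-40}$.
\item[(ii)] There is a power of two $K=K(\eps,\eta)$ with the following property. If $\rho\geq\xi^\eta$ and $\xi$ is large, then independent labels $\mu_1,\dots,\mu_K$ with law $(\lambda_\mu)$ satisfy
\[
\mathbb P\big(\mu_1\cdots\mu_K>\rho^{K(1/6+\eps)}\big)\leq\xi^{-40}.
\]
\end{enumerate}
\end{cor}

\begin{proof}
From $\lambda_R^\alpha\leq Z_\alpha/R$ we get $\sum_{\mu\geq R}\lambda_\mu\leq Z_\alpha^{1/\alpha}R^{1-1/\alpha}$. Item (i) follows from Lemma \ref{lem:renyi}(i) with $\alpha=\frac12(n^{-1}\log2\rho)^{1/3}$.

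For (ii), fix $\alpha<1$ with $\frac{1+\alpha}{12\alpha}<\frac16+\frac\eps2$. Since $\mu\lambda_\mu\leq1$, Lemma \ref{lem:renyi}(ii) gives
\[
\mathbb E\,\mu_1^{1-\alpha}\leq Z_\alpha\leq\rho^{(1-\alpha)(1/6+\eps/2)}.
\]
By Markov's inequality, the probability in question is at most $\rho^{-K(1-\alpha)\eps/2}$. It remains to take $K$ large.
\end{proof}

\section{The overwriting principle}

In this section we work on the infinite plane. Ancilla modes may be attached to arbitrary points of $\R^2$.

\subsection{Sweeps}
Consider modes attached to points of a line, together with an arithmetic progression $(z_r)_{r\in\Z}$ on that line. We measure distances in steps of the progression. Let $(g_r)$ be an orthonormal family of such modes, and assume that the part of $g_r$ at distance at least $T$ from $z_r$ has norm at most $C\eu^{-c\sqrt T}$.

A \emph{sweep} is the unitary $1-2\sum_rg_rg_r^*$, performed on every line of a parallel family. It is its own inverse. Its second quantization is the product of the commuting reflections
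\[
G_r=1-2a^*(g_r)a(g_r).
\]

\begin{lem}[Two kinds of sweeps]\label{lem:sweeps}
\leavevmode
\begin{enumerate}
\item[(i)] Let $X,X'\subset\R$ be progressions with steps $\delta$ and $\delta'\geq2\delta$, and let $\omega_0\in\R$. There is a sweep on $\ell^2(X)\oplus\ell^2(X')$ that maps $\sqrt\delta f|_X$ to $\sqrt{\delta'}f|_{X'}$ for all $f\in L^2(\R)$ with spectrum in $|\omega-\omega_0|\leq(1-\eps)\pi/\delta'$.
\item[(ii)] If $U$ is a unitary Fourier multiplier on $\ell^2(\Z;\C^2)$ with a Gevrey symbol, then $U\oplus U^*$ is a product of two sweeps.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), let $\widehat\varphi(\omega)=\cos\sigma\big((|\omega|-\pi)/(\eps\pi)\big)$. The integer translates of $\varphi$ are orthonormal. By Poisson summation, the vectors
\[
\varphi_{x'}(x)=\sqrt{\delta/\delta'}\,\varphi\big((x-x')/\delta'\big)\,\eu^{i\omega_0(x-x')},\qquad x'\in X',
\]
are orthonormal in $\ell^2(X)$, and $\sqrt\delta f|_X=\sum_{x'}\sqrt{\delta'}f(x')\varphi_{x'}$. We reflect in the vectors $(\varphi_{x'}\oplus-e_{x'})/\sqrt2$, where $(e_{x'})$ is the standard basis of $\ell^2(X')$.

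For (ii), reflect in $(e\oplus-Ue)/\sqrt2$, where $e$ runs through the standard basis. This gives the map $f\oplus g\mapsto U^*g\oplus Uf$. Compose it with the same map for $U=1$.
\end{proof}

\begin{lem}[Cost of a sweep]\label{lem:cost}
Let $\xi$ be large. A product of at most $\xi^6$ consecutive reflections $G_r$ on one line is within $\xi^{-20}$, in operator norm, of a matrix product operator whose wire carries $O(n^{2/3}\log n)$ bits. This operator acts only within $n^3$ steps of the corresponding points $z_r$.
\end{lem}

\begin{proof}
Cut off each $g_r$ at distance $n^3$ and normalize it. This changes $G_r$ by $O(\eu^{-cn^{3/2}})$. Write the new reflection as $G_r'+E_r$, where $G'_r$ is defined by cutting off $g_r$ at distance $n^{2/3}$, without normalization. Then $\|G_r'\|\leq1$ and $\|E_r\|\leq C\eu^{-cn^{1/3}}$.

Split the product into runs of $\lceil n^3\rceil$ consecutive factors. Expand each run, and keep only the terms with at most $T=\lceil C_1n^{2/3}\rceil$ factors $E_r$. If $C_1$ is large, the error in one run is at most
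\[
\sum_{l>T}\big(Cn^3\eu^{-cn^{1/3}}\big)^l\leq\xi^{-30}.
\]
The exact runs are unitary, so the total error is at most $\xi^{-20}$.

Now fix a cut. Only $O(1)$ runs act on both sides of it, and each has at most $(n^3+2)^T$ terms. In each term, at most $T+2n^{2/3}+1$ factors act on both sides. Every such factor is a sum of $O(1)$ products across the cut. Thus the logarithm of the number of products is $O(n^{2/3}\log n)$, and (N3) applies.
\end{proof}

\subsection{Sectors}
The gradient of the even function $\Es$ vanishes at the fixed points of $k\mapsto-k$. Hence this map acts freely on $\Gamma$. We choose finitely many short closed arcs $\gamma$ such that the relative interiors of the arcs $\pm\gamma$ cover $\Gamma$, and
\begin{equation}\label{eq:arcs}
\sum_\gamma\int_\gamma|dk_2|\leq12\pi w_1+\eps,\qquad\sum_\gamma\int_\gamma|dk_1|\leq12\pi w_2+\eps.
\end{equation}
Each $\gamma$ is either a graph $k_1=\phi(k_2)$ over an interval $I$ with $|\phi'|\leq2$, or such a graph with the axes exchanged. We describe the construction for arcs of the first type. For the second type, rows and columns exchange their roles.

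There are constants $c_0\leq1\leq C_0$ with the following property. For $k_2$ near $I$ and $|k_1-\phi(k_2)|\leq2c_0$, the quotient $\Es(k)/(k_1-\phi(k_2))$ has a fixed sign and its modulus lies in $[C_0^{-1},C_0]$. By compactness, there is $0<c_1\leq c_0/(4C_0)$ such that, for every $\ell\geq1$,
\begin{equation}\label{eq:cover}
|\Es(k)|\leq\frac{c_1}\ell\quad\Longrightarrow\quad k_2\in I\ \text{ and }\ |k_1-\phi(k_2)|\leq\frac{c_0}{4\ell}
\end{equation}
in the coordinates of one of the arcs $\pm\gamma$. We put $c_2=c_1/(2C_0)$.

Next we fix the scales. Let $\beta\geq1/\eps$ and $M$ be powers of two, and let $\kappa=\lceil\eta n\rceil$. Define
\[
d_0=0,\quad d_{j+1}=d_j+\min\{\lfloor d_j/2\rfloor+1,\kappa\},
\]
\[
\ell_j=\beta^{2d_j},\qquad m_j=M\sqrt{\ell_{j+1}},\qquad\rho_j=\frac{\ell_{j+1}}{c_2\ell_j},\qquad\Sigma_j=\{|\Es|\leq c_1/\ell_j\}.
\]
Let $J$ be the first index with $\ell_J\geq\xi$. For small $\eta$ and large $\xi$, we have
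\begin{equation}\label{eq:scales}
J=O(\log n),\qquad m_j\leq C\ell_j^{3/4},\qquad\ell_J\leq\xi^{3/2},\qquad2\rho_j\leq\xi.
\end{equation}

For each level $0\leq j<J$, divide $I$ into the least number of equal intervals of length at most $2\pi(1-2\eps)/m_j$. The endpoints of these intervals give points $k^Q\in\gamma$, which are the centers of the \emph{sectors} $Q$ of level $j$. With $\tau_Q=-\phi'(k_2^Q)$, we introduce the coordinates
\[
p=\ell_j\big(k_1-k_1^Q+\tau_Q(k_2-k_2^Q)\big),\qquad q=m_j(k_2-k_2^Q).
\]
The \emph{band} and the \emph{core} of $Q$ are
\[
B_Q=\{|p|\leq c_0,\ |q|\leq(1-\eps)\pi\},\qquad B_Q^\circ=\{|p|\leq c_0/2,\ |q|\leq(1-2\eps)\pi\}.
\]
On the arc $-\gamma$ we use the mirror sectors $-Q$, with centers $-k^Q$. The \emph{parent} of a sector of level $j+1$ is a sector of level $j$ on the same arc with nearest center. We choose the constant $M$ so large that Taylor's formula gives
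\begin{equation}\label{eq:taylor}
\Big|\frac p{\ell_j}-\big(k_1-\phi(k_2)\big)\Big|\leq\frac{c_2}{\ell_{j+1}}\qquad\text{for }|q|\leq\pi.
\end{equation}

\begin{lem}[Geometry of sectors]\label{lem:geometry}
\leavevmode
\begin{enumerate}
\item[(i)] The cores of level $j$ cover $\Sigma_j$.
\item[(ii)] Let $Q$ have level $j$. On $B_Q\setminus\Sigma_{j+1}$ we have $|p|>1/\rho_j$, and $p\,\Es$ has a fixed sign. This sign is opposite for $Q$ and $-Q$.
\item[(iii)] The band of a sector of level $j+1$ is contained in the band of its parent. On it, the coordinate $p$ of the parent satisfies $|p|/\ell_j\leq2/\ell_{j+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (i) follows from \eqref{eq:cover}, \eqref{eq:taylor} and $c_2\leq c_0/8$. On $B_Q\setminus\Sigma_{j+1}$ we have $|k_1-\phi(k_2)|>2c_2/\ell_{j+1}$. Together with \eqref{eq:taylor} and $\Es(-k)=\Es(k)$, this gives (ii). For (iii), we use the coordinates of the parent. On the smaller band,
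\[
|q|\leq(1-2\eps)\pi+\pi m_j/m_{j+1}\leq(1-\eps)\pi.
\]
Two applications of \eqref{eq:taylor} then yield $|p|/\ell_j\leq(c_0+2c_2)/\ell_{j+1}\leq2c_0/\ell_{j+1}$.
\end{proof}

\subsection{Registers and sources}
To a sector $Q$ of level $j$ we associate the lattice
\[
\Lambda_Q=\{z_{r,s}=(\ell_jr,\ \tau_Q\ell_jr+m_js):r,s\in\Z\}.
\]
Its \emph{chains} are the lines of fixed $s$, and its \emph{columns} are the lines of fixed $r$. Let $\Lambda_Q'$ be the sublattice of points whose first coordinate lies in $\ell_{j+1}\Z$. We introduce two ancilla spaces $\ell^2(\Lambda_Q)$ and $\ell^2(\Lambda'_Q)$, initially in the vacuum. The first is called the \emph{register} of $Q$.

Lift each arc to $\R^2$. A physical mode $f$ with spectrum in $B_Q$ then extends to a band-limited function on $\R^2$, and we set
\[
\iota_Qf=\sqrt{\ell_jm_j}\,f|_{\Lambda_Q}.
\]
We identify $\ell^2(\Lambda_Q)$ with $\ell^2(\Z^2)$ after dividing by the phase $\eu^{ik^Q\cdot z}$. The plane wave $\eu^{ik\cdot z}$ becomes $\eu^{i(pr+qs)}$. So $\iota_Q$ is an isometry onto the functions whose momenta $(p,q)$ lie in the rectangle that defines $B_Q$.

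There is a product of sweeps $V_Q$ such that
\begin{equation}\label{eq:V}
V_Qf=\iota_Qf\qquad\text{for all physical $f$ with spectrum in $B_Q$.}
\end{equation}
At level zero we have $\ell_0=1$, and we apply Lemma \ref{lem:sweeps}(i) along columns to pass from $\Z^2$ to $\Lambda_Q$. If $Q$ has the parent $Q_-$, we first apply $V_{Q_-}$. We then pass from $\Lambda_{Q_-}$ to $\Lambda'_{Q_-}$ along chains, and finally from $\Lambda'_{Q_-}$ to $\Lambda_Q$ along columns. The frequency conditions hold by Lemma \ref{lem:geometry}(iii) and the definition of $B_Q$.

On every chain of $\Lambda_Q=\Lambda_{-Q}$ we place an independent source chain with parameter $\rho_j$. We assign one of its two components to $Q$ and the other to $-Q$. By \eqref{eq:source} and Lemma \ref{lem:geometry}(ii), this can be done so that each sector has the following property.
\begin{enumerate}
\item[(S)] Let $f$ have spectrum in $B_Q\setminus\Sigma_{j+1}$, and regard $\iota_Qf$ as a mode of the source of $Q$. This mode is filled if the spectrum of $f$ lies in $\Omega$, and empty if it lies outside $\Omega$.
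\end{enumerate}

Choose cutoffs $\chi_1(p)$ and $\chi_2(q)$ with values in $[0,1]$, whose product equals one on $B_Q^\circ$ and vanishes outside $B_Q$. Let $R(q)$ be the rotation of $\C^2$ by the angle $\frac\pi4\chi_2(q)$. On the direct sum of the register and the source of $Q$, consider the multiplier
\[
\Ms_Q=R(q)^{-1}\begin{pmatrix}1&0\\0&\eu^{i\pi\chi_1(p)}\end{pmatrix}R(q).
\]
By Lemma \ref{lem:sweeps}(ii), it is realized by six sweeps along chains and columns. These sweeps use spectator ancillas, which play no further role. The first column $(\theta_1,\theta_2)$ of $\Ms_Q^*$ satisfies
\begin{equation}\label{eq:theta}
(\theta_1,\theta_2)=(1,0)\ \text{ outside }B_Q,\qquad\theta_1=0\ \text{ on }B_Q^\circ.
\end{equation}
We define the \emph{overwriting} of $Q$ as the unitary $W_Q=V_Q^*\Ms_QV_Q$.

\begin{lem}[Overwriting principle]\label{lem:overwrite}
Let $Q$ have level $j$. If a state is exact on $X$ and satisfies {\rm(S)} for $Q$, then its image under $W_Q$ is exact on $(X\cup B_Q^\circ)\setminus\Sigma_{j+1}$.
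\end{lem}

\begin{proof}
We claim that every physical mode $f$ satisfies
\begin{equation}\label{eq:W}
\boxed{W_Q^*f=\theta_1f\ \oplus\ \iota_Q(\theta_2f)}
\end{equation}
where $\theta_1,\theta_2$ act as Fourier multipliers, the first term is physical, and the second lies in the source of $Q$. If $f$ has spectrum in $B_Q$, this follows from \eqref{eq:V}. If $f$ has spectrum outside $B_Q$, then $V_Qf$ is orthogonal to the range of $\iota_Q$ in the register, and it has no source or spectator component. Hence $V_Qf$ is fixed by $\Ms_Q^*$, and \eqref{eq:W} holds again.

Now let $f$ have spectrum in $\Omega\cap(X\cup B_Q^\circ)\setminus\Sigma_{j+1}$. By \eqref{eq:theta}, the mode $\theta_1f$ has spectrum in $\Omega\cap X$, so it is filled. The second term in \eqref{eq:W} is filled by (S). Thus $W_Q^*f$ is filled in the old state, which means that $f$ is filled in the new one. Empty modes are treated in the same way.
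\end{proof}

\begin{prop}\label{prop:ideal}
There is a sequence of at most $\xi$ sweeps after which the physical block $\Nn_{\rm ph}$ of the covariance satisfies
\[
\big|\langle\delta_z,\Es\Nn_{\rm ph}\delta_z\rangle-e_0\big|\leq C\xi^{-2}\qquad\text{for all }z\in\Z^2.
\]
It consists of $O(1)$ sweeps on $\Z^2$ and $O(J)$ sweeps for each sector.
\end{prop}

\begin{proof}
The physical vacuum is exact outside $\Omega$. Cover $\Omega\setminus\Sigma_0$ by finitely many small squares whose doubles lie in $\Omega$. For each square, apply a multiplier of the form $\Ms_Q$ directly on $\Z^2$, with a completely filled source. By the proof of Lemma \ref{lem:overwrite}, the state is now exact outside $\Sigma_0$.

For $j=0,\dots,J-1$ in turn, we overwrite all sectors of level $j$. Property (S) holds for $Q$ until $W_Q$ is applied, since no other operation touches the source of $Q$. By Lemmas \ref{lem:overwrite} and \ref{lem:geometry}(i), the state is exact outside $\Sigma_{j+1}$ after round $j$.

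In each round, we visit the sectors of each arc by a depth-first traversal of the parent relation. The common factors of consecutive operators $V_Q$ then cancel, and every resampling sweep occurs at most twice per round. The total number of sweeps is $O(J\sum_{j<J}m_j)$, which is at most $\xi$ by \eqref{eq:scales}.

Finally, exactness outside $\Sigma_J$ shows that the self-adjoint contraction $\Nn_{\rm ph}-1_\Omega$ annihilates all modes with spectrum outside $\Sigma_J$. Consequently,
\[
\big|\langle\delta_z,\Es(\Nn_{\rm ph}-1_\Omega)\delta_z\rangle\big|\leq\|1_{\Sigma_J}\Es\delta_z\|\,\|1_{\Sigma_J}\delta_z\|\leq C\ell_J^{-1}|\Sigma_J|\leq C\xi^{-2}.\qedhere
\]
\end{proof}

\section{Embedding into the square lattice}

We call the level $j$ \emph{deep} if $d_j\geq2\kappa$, and \emph{shallow} otherwise. Let $b_j$ be the integer from Corollary \ref{cor:labels}(i) for $\rho_j$. On shallow levels, $d_j+1$ grows geometrically and $\log2\rho_j\leq C(d_j+1)$. Therefore
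\begin{equation}\label{eq:shallow}
\sum_{j\ \mathrm{shallow}}b_j\leq C\eta^{1/3}n.
\end{equation}
All deep levels share the same values $\rho_j=\rho$ and $b_j=b$. If $J_{\rm d}$ denotes their number, then for large $\xi$ we have
\begin{equation}\label{eq:deep}
\eta n\leq\log\rho\leq C\eta n,\qquad J_{\rm d}\log\rho\leq n,\qquad b\leq C\eta^{1/3}n.
\end{equation}
We fix $K$ as in Corollary \ref{cor:labels}(ii).

\subsection{Tracks}
To each pair $\pm Q$ of level $j$ we allot the following lattice lines, called \emph{tracks}.
\begin{itemize}
\item Its \emph{rows} form one residue class $v$ modulo $m_j$, with $0\leq v<m_j$.
\item Its \emph{home columns} form one class $u$ modulo $\ell_j$, with $0\leq u<\ell_j$.
\item Its \emph{climbing columns} form $c_Q=\lceil|\tau_Q|\ell_j/m_j\rceil$ classes modulo $\ell_j$. Repetitions are allowed and are counted with multiplicity.
\end{itemize}
The $O(1)$ ancilla modes attached to $z_{r,s}\in\Lambda_Q$ are placed on the site
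\[
\big(u+\ell_jr,\ v+m_j(s+\lfloor\tau_Q\ell_jr/m_j\rfloor)\big).
\]
Between two consecutive home columns, all chains of $\Lambda_Q$ have to move by the same number of rows of $Q$, and this number is at most $c_Q$. We let them move simultaneously, by at most one row of $Q$ in each climbing column. The paths of all chains together then use each link of a row or a climbing column of $Q$ at most once.

On a deep level, a home column and the next $K-1$ columns are called \emph{service columns}.

\begin{lem}[Choice of tracks]\label{lem:tracks}
For large $\xi$, the tracks can be chosen as follows.
\begin{enumerate}
\item[(i)] Each shallow level has at most $C$ tracks on any lattice line.
\item[(ii)] Different deep pairs have disjoint service columns. No climbing column of a deep pair is one of its own service columns.
\item[(iii)] Apart from service lines, a lattice line parallel to the $i$-th axis carries at most
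\[
J_{\rm d}\Big(\frac{12\pi w_i+\eps}{2\pi(1-2\eps)}+o(1)\Big)+2
\]
deep tracks.
\end{enumerate}
\end{lem}

\begin{proof}
Given powers of two $N_1\leq N_2\leq\dots\leq N_R$, we can choose one class modulo each $N_l$ so that every integer is covered at most $\lceil\sum_l1/N_l\rceil$ times. Indeed, at step $l$ the multiplicity is constant on the classes modulo $N_l$, and we choose a class where it is least. The largest and the smallest multiplicity then never differ by more than one.

We apply this fact separately to the two types of arcs and to the three kinds of tracks. Each shallow level is treated on its own. It has $O(m_j)$ sectors and $m_j\leq C\ell_j$, so (i) follows.

All deep levels are treated together. By \eqref{eq:scales}, the ratio $m_j/\ell_j$ is now bounded by a negative power of $\xi$. For the blocks of $K$ service columns, we choose classes modulo $\ell_j/K$. Their total density is $o(1)$, so they are disjoint. For the climbing columns, we first request $c_Q+\lceil n\rceil$ classes per pair. For one arc $\gamma$ of the first type and one level, the densities of rows and of climbing columns are the Riemann sums
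\[
\sum_Q\frac1{m_j}=\frac{\int_\gamma|dk_2|}{2\pi(1-2\eps)}+o(1),\qquad
\sum_Q\frac{c_Q+\lceil n\rceil}{\ell_j}=\frac{\int_\gamma|dk_1|}{2\pi(1-2\eps)}+o(1).
\]
For an arc of the second type, the horizontal and vertical densities are given by the same two integrals. Hence \eqref{eq:arcs} yields (iii).

In particular, the multiplicities are bounded independently of $\xi$. So fewer than $n$ climbing classes of a pair fall into its own service columns, and we discard those.
\end{proof}

\subsection{The common tape}
On each deep level, we group the source chains into \emph{bundles} of $K$ consecutive values of $s$. We put
\[
b_*=\big\lceil(\tfrac16+\eps)\log_2\rho\big\rceil+1.
\]

\begin{lem}[Sharing of bond space]\label{lem:tape}
Consider a stretch of $N$ steps of a bundle, with the half-lines beyond its ends regarded as ancillas. Up to an error $2K^2(N+1)\xi^{-20}$ in norm and an isometric encoding of these ancillas, its state is given by a network with the following loads.
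\begin{enumerate}
\item[(i)] The path of each chain carries $b_*+o(n)$ bits.
\item[(ii)] Each service column carries $4b+o(n)$ bits between the first and the last row of the bundle.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1.} Order the sites of the bundle first by $r$ and then by $s$. At each of the $KN+1$ cuts, the Schmidt label is a tuple $(\mu_1,\dots,\mu_K)$ with weight $\lambda_{\mu_1}\cdots\lambda_{\mu_K}$. Consecutive tuples differ in at most one entry. We call a tuple \emph{admissible} if each entry has at most $b$ binary digits and all entries together have at most $Kb_*$ digits. By Corollary \ref{cor:labels}, the other tuples have total weight at most $(K+1)\xi^{-40}$. We forbid them at every cut, and (N4) gives the stated error.

\medskip
\textbf{Step 2.} The \emph{tape} of an admissible tuple is the concatenation of its binary expansions, padded with zeros to the length $Kb_*$. Cut the tape into $K$ equal segments. The path of the $l$-th chain carries the $l$-th segment, the list of the $K$ lengths, and the parity of the Schmidt vector $\mu_l$. Only the parity wire is graded. The other wires are even and produce no signs. The list takes $O(K\log n)$ bits, which gives (i).

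\medskip
\textbf{Step 3.} In the $l$-th service column, we replace $\mu_l$ by the next label $\mu_l'$ of its chain. This shifts the later part of the tape by at most $b$ places. Between two consecutive rows of the bundle, the column carries $\mu_l$, $\mu'_l$, the list of lengths, and the $2b$ bits of the old tape that surround the boundary between the two segments. Bits beyond the ends of the tape are zero. This gives (ii).

The tensor in each row vanishes unless the data on its legs agree wherever they overlap, the padding is zero, and the old and new lengths are admissible. Each row thus knows the old tape within distance $b$ of its own segment, as well as $\mu_l'$. From these data it determines its new segment and the new list.

The tensor in the $l$-th row also contains the entry $(\mu_l,\mu_l')$ of the matrix product tensor of the source chain. This entry acts on the parity wire and on the two source modes. We lead these modes back along the row to the home column, at the cost of two bits.

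Every sequence of admissible tuples corresponds to exactly one consistent assignment of all wires, and there are no other consistent assignments. Hence the contraction is the truncated state from Step 1. The wires at the two ends are left open as ancillas.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}
\textbf{Step 1: Restriction to a box.} Let $L=\lceil\xi^5\rceil$. In the circuit of Proposition \ref{prop:ideal}, we retain only the reflections centered in $[0,L]^2$.

Cutting off all $g_r$ at $n^3$ steps changes a one-particle sweep, full or restricted, by $O(\eu^{-cn^{3/2}})$ in norm. By \eqref{eq:scales}, the cut-off operators have range at most $\xi^2$, and there are at most $\xi$ of them. So the bound of Proposition \ref{prop:ideal} remains valid at all sites of $[0,L]^2$ whose distance to the boundary exceeds $2\xi^3$.

For each shallow source chain and each deep bundle, we retain the shortest stretch that contains all its points in $[-\xi^3,L+\xi^3]^2$. The half-lines beyond it are ancillas. The whole network then lies in a square box of side $L+O(\xi^3)$. The sites near the boundary form a fraction $O(\xi^{-2})$ of this box. Therefore the energy per site is at most $e_0+C\xi^{-2}$.

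\medskip
\textbf{Step 2: Truncation.} We apply Lemma \ref{lem:cost} on each line of each sweep, and Lemma \ref{lem:tape} to each deep bundle. On the shallow chains, we forbid the labels $\mu\geq2^{b_j}$ and use (N4). There are fewer than $\xi^{12}$ lines and cuts in total. Hence the vector changes by at most $\xi^{-7}$ in norm, and the energy bound persists.

\medskip
\textbf{Step 3: The load of the sweeps.} Sweeps along chains follow the paths of the chains. Sweeps along columns run in the home columns. The placement on $\Z^2$ moves each mode vertically by less than one step of such a sweep, so Lemma \ref{lem:cost} applies to the order in which the modes are placed.

The column sweep from $\Lambda'_{Q_-}$ to $\Lambda_Q$ also involves modes of the parent $Q_-$. We lead these modes along the rows of $Q_-$ to the home column of $Q$. In each depth-first traversal, we visit the children of $Q_-$ in increasing order of their offsets $u$, and then return the modes to their sites. Each such mode stays within its own period $[\ell_jr,\ell_j(r+1))$, where $j$ is the level of $Q$. It crosses each link at most twice per round.

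Thus every track carries $O(J)$ wires from sweeps, each with $O(n^{2/3}\log n)$ bits. By Lemma \ref{lem:tracks}, a link lies on $O(J)$ tracks. Since $J=O(\log n)$, the sweeps contribute $o(n)$ bits per link.

\medskip
\textbf{Step 4: The load of the sources.} The shallow sources contribute at most $C\eta^{1/3}n$ bits per link, by \eqref{eq:shallow} and Lemma \ref{lem:tracks}(i). The service lines contribute at most $C\eta^{1/3}n+o(n)$ bits, by \eqref{eq:deep} and Lemma \ref{lem:tracks}(ii). Each of the remaining deep tracks carries $b_*+o(n)$ bits. From Lemma \ref{lem:tracks}(iii), \eqref{eq:deep} and (N1), we obtain a PEPS with ancillas such that
\[
\frac{\log D_i}n\leq\Big(\frac16+\eps\Big)\frac{12\pi w_i+\eps}{2\pi(1-2\eps)}+C\eta^{1/3}+o(1)\qquad\text{for }i=1,2.
\]
The right side is arbitrarily close to $w_i$ if we choose first $\eps$ small, then $\eta$ small, and finally $\xi$ large.

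We remove the ancillas by (N2). As the limit in \eqref{eq:Delta} is an infimum, we conclude that $\Delta(D_1,D_2)\leq C\xi^{-2}$. Replacing $\xi$ by a constant multiple completes the proof. \hfill$\Box$

\section{The entropy bound}

\subsection{Preliminaries}
Let $h(x)=-x\log x-(1-x)\log(1-x)$. We use two known results. The first is the strong subadditivity of the entropy $S$ for even states of fermions \cite{AM}. The second is the Toeplitz form of the Landau--Widom formula \cite{LW,Ba}. If $T_W$ is the $W\times W$ Toeplitz matrix whose symbol is the indicator of a finite union of arcs with $\nu$ endpoints, then
\begin{equation}\label{eq:LW}
\lim_{W\to\infty}\frac{\Tr\,F(T_W)}{\log W}=\frac\nu{2\pi^2}\int_0^1\frac{F(x)}{x(1-x)}\,dx
\end{equation}
for polynomials $F$ that vanish at $0$ and $1$. By the Weierstrass theorem, \eqref{eq:LW} extends to continuous $F$ with compact support in $(0,1)$.

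\subsection{Proof of Theorem \ref{thm:lower}}
By symmetry, it suffices to bound $D_1$.

\medskip
\textbf{Step 1.} Take PEPS $\psi_L$ that realize the limit in \eqref{eq:Delta}, and extend them by the vacuum outside their boxes. Average their covariances over the $L^2$ translations that bring a site of the box to the origin. Along a subsequence, the averages converge weakly to a Fourier multiplier $N(k)$ with $0\leq N\leq1$, and
\[
(2\pi)^{-2}\int|\Es|\,|N-1_\Omega|\,dk=\Delta(D_1,D_2)\leq\xi^{-2}.
\]
The set $\{|\Es|\leq1/\xi\}$ has measure $O(1/\xi)$, so that
\begin{equation}\label{eq:L1}
\int|N-1_\Omega|\,dk\leq C/\xi.
\end{equation}

\medskip
\textbf{Step 2.} Let $P$ be the Fourier multiplier $1_\Omega$, and let $B$ be a rectangle of width $W=\lfloor\xi\rfloor$ and height $W'$. Fix $\eta\in(0,\frac12)$. Let $e_l\in\ell^2(B)$ be the orthonormal eigenvectors of $1_BP1_B$ with eigenvalues $x_l\in[\eta,1-\eta]$. The vectors
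\[
e_l'=\frac{1_{B^c}Pe_l}{\sqrt{x_l(1-x_l)}}
\]
are orthonormal. The plane spanned by $e_l$ and $e'_l$ also has the orthonormal basis
\[
f_l=\frac{Pe_l}{\sqrt{x_l}},\qquad f_l'=\frac{(1-P)e_l}{\sqrt{1-x_l}}.
\]

Consider any translate of $\psi_L$, with covariance $\Nn$, and put
\[
\delta_l=\langle f_l,(1-\Nn)f_l\rangle+\langle f_l',\Nn f_l'\rangle.
\]
Let $A$ and $A'$ be the systems formed by the modes $e_l$ and $e_l'$, respectively. Purity, strong subadditivity and the chain rule give
\[
S(B)=S(B^c)\geq S(B^c)-S(AB^c)\geq S(A')-S(AA')\geq\sum_l\big(S(e_l')-S(e_le_l')\big).
\]
The occupation of $e_l'$ is $1-x_l+O(\sqrt{\delta_l})$. Moreover, $S(e_le_l')\leq S(f_l)+S(f_l')\leq C\sqrt{\delta_l}$. Hence
\[
S(e_l')-S(e_le_l')\geq h(x_l)-C\delta_l^{1/3}\geq(1-\eta)h(x_l)-C_\eta\delta_l.
\]
On the other hand, counting the links that leave $B$ gives $S(B)\leq2W'\log D_1+2W\log D_2$.

We now average over the translates and let $L\to\infty$. By Bessel's inequality, $\sum_l|\widehat e_l(k)|^2\leq WW'$. So \eqref{eq:L1} bounds the limiting average of $\sum_l\delta_l$ by $CWW'/(\eta\xi)$. We arrive at
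\begin{equation}\label{eq:rect}
2W'\log D_1+2W\log D_2\geq(1-\eta)\sum_lh(x_l)-C_\eta W'.
\end{equation}

\medskip
\textbf{Step 3.} Let $F$ be continuous and supported in $[\eta,1-\eta]$, with $0\leq F\leq h$. The operator $1_BP1_B$ is a block Toeplitz matrix in the vertical direction. Its symbol $T_W(k_2)$ is the $W\times W$ Toeplitz matrix of $1_\Omega(\cdot,k_2)$. Divide \eqref{eq:rect} by $W'$ and let $W'\to\infty$. Szeg\H{o}'s limit theorem gives
\[
2\log D_1\geq(1-\eta)\int_\T\Tr\,F\big(T_W(k_2)\big)\,\frac{dk_2}{2\pi}-C_\eta.
\]
For almost every $k_2$, the function $1_\Omega(\cdot,k_2)$ has a finite number $\nu(k_2)$ of jumps, and $\int_\T\nu\,dk_2=\int_\Gamma|dk_2|=24\pi w_1$. By \eqref{eq:LW} and Fatou's lemma,
\[
\frac{\log D_1}{\log\xi}\geq(1-\eta)\,w_1\,\frac3{\pi^2}\int_0^1\frac{F(x)}{x(1-x)}\,dx-o(1),
\]
uniformly in $D_1$ and $D_2$. Since $\int_0^1\frac{h(x)}{x(1-x)}\,dx=\frac{\pi^2}3$, the theorem follows by taking $\eta$ small and $F$ close to $h$. \hfill$\Box$

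\subsection{Proof of Theorem \ref{thm:main}}
Let $0<\eps<w$, and let $D$ be large. We apply Theorem \ref{thm:upper} with $\xi=D^{1/(w+\eps)}$, and Theorem \ref{thm:lower} with $\xi=(2D)^{1/(w-\eps)}$. This yields
\[
(2D)^{-2/(w-\eps)}<\Delta(D)\leq D^{-2/(w+\eps)}.
\]
As $\eps$ is arbitrary, the theorem follows. \hfill$\Box$

\end{document}
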